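\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The sharp distance from convexity of the superlevel sets of fractional Green functions in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be the Green function of $(-\Delta)^{\alpha/2}$, $\alpha\in(0,2)$, for a bounded convex domain $D\subset\rn$, with pole at the origin. We prove that the convex hull of any superlevel set of $u$ is contained in the dilate of that set by the factor
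$$
1+\frac{\alpha}{2}\,\frac{\log N}{N}+O\Big(\frac1N\Big),
$$
uniformly in the domain and in the level, and that the coefficient $\alpha/2$ is optimal. Within this margin the level sets can be arbitrarily complicated. For every $\alpha$, any positive continuous function on a closed ball of $\R^m$ is a uniform limit of normalized affine slices of Green functions of smooth, almost round convex domains of high dimension.
\end{abstract}

\section{Introduction}
Let $N\ge2$, $\alpha\in(0,2)$, and let $D\subset\rn$ be an open bounded convex set containing the origin. This paper is about the shape of the Green function $u=G_D(\cdot,0)$, which solves
\begin{equation}\label{prob}
\begin{aligned}
(-\Delta)^{\alpha/2}u&=\delta_0&&\text{in }D,\\
u&=0&&\text{in }\rn\setminus D.
\end{aligned}
\end{equation}
Here
$$
(-\Delta)^{\alpha/2}v(x)=c_{N,\alpha}\,\mathrm{p.v.}\!\int_{\rn}\frac{v(x)-v(y)}{|x-y|^{N+\alpha}}\,dy,
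\qquad
c_{N,\alpha}=\frac{\alpha2^{\alpha-1}\Gamma(\frac{N+\alpha}2)}{\pi^{N/2}\Gamma(1-\frac\alpha2)}.
$$
We put $u(0)=\infty$ and write
$$
U(\ell)=\{x\in\rn:\ u(x)\ge\ell\},\qquad \ell>0.
$$

For the Laplacian the sets $U(\ell)$ are convex, as are the superlevel sets of capacitary potentials of convex rings; see Gabriel \cite{G}, Lewis \cite{L} and Borell \cite{B}. For $\alpha\in(0,2)$, Jarohs, Kulczycki and Salani \cite{JKS} proved that potentials of starshaped rings have starshaped superlevel sets, and that the sets $U(\ell)$ are starshaped. This leaves the question of how much of the convexity of $D$ is passed on to $U(\ell)$.

Related problems have answers of both kinds. The equilibrium potential of a convex body has convex superlevel sets for $\alpha=1$ \cite{NR}, and the comparison argument of \cite{CL} gives the same for $\alpha<1$. Borell's theorem extends to spectral powers of the Dirichlet Laplacian \cite{LW}. The power $1/\alpha$ of the torsion function of a convex domain is concave; this was shown in \cite{K} for $\alpha=1$ and $N=2$, in \cite{LS} for $\alpha=1$, and in \cite{LSZ} in general. On the other hand, the first eigenfunction need not be log-concave \cite{DFGP}. For problem \eqref{prob} in general convex domains we know of no result in the literature that goes beyond starshapedness.

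Our main result says that the sets $U(\ell)$ are always almost convex. We denote the convex hull by $\conv$.

\begin{thm}\label{thm-upper}
For every $\alpha\in(0,2)$ there is $C\ge1$, depending only on $\alpha$, such that for every $N\ge2$, every open bounded convex set $D\subset\rn$ with $0\in D$, and every $\ell>0$,
$$
\conv U(\ell)\ \subset\ U\Big(\frac{\ell}{CN^{\alpha/2}}\Big)\ \subset\ \big(CN^{\alpha/2}\big)^{\frac1{N-\alpha}}\,U(\ell).
$$
\end{thm}

The dilation factor is bounded independently of the dimension, and it tends to $1$ as $N\to\infty$. No regularity or thickness of $D$ is assumed, and the pole may be arbitrarily close to $\partial D$.

The exponent $\alpha/2$ is the right one. Let $\Lambda_{N,\alpha}$ and $\Theta_{N,\alpha}$ be the infima of the numbers $\Lambda\ge1$ and $\Theta\ge1$ for which
$$
\conv U(\ell)\subset U(\ell/\Lambda),\qquad\text{respectively}\qquad \conv U(\ell)\subset\Theta\,U(\ell),
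$$
holds for all $D\subset\rn$ as above and all $\ell>0$. For the Laplacian both constants equal $1$.

\begin{thm}\label{thm-sharp}
For every $\alpha\in(0,2)$ there are $c,C>0$ such that for all large $N$
$$
\frac{c\,N^{\alpha/2}}{(\log N)^{8\alpha}}\ \le\ \Theta_{N,\alpha}^{\,N-\alpha}\ \le\ \Lambda_{N,\alpha}\ \le\ C\,N^{\alpha/2}.
$$
In particular,
$$
\Theta_{N,\alpha}=1+\frac\alpha2\,\frac{\log N}{N}+O\Big(\frac{\log\log N}{N}\Big)\qquad\text{as }N\to\infty.
$$
\end{thm}

Next we show that, on a suitable scale, the Green function obeys no constraint at all in the directions transversal to the rays from the pole. Let $\mathbb B^m$ be the closed unit ball of $\R^m$. For $N>m$ and $\xi\in\mathbb B^m$ put
$$
x_\xi=\big(1,\ \xi/\sqrt N,\ 0,\dots,0\big)\in\rn .
$$

\begin{thm}\label{thm-univ}
Let $\alpha\in(0,2)$, $m\ge1$, $\eps\in(0,1)$, and let $f:\mathbb B^m\to(0,\infty)$ be continuous. For every sufficiently large $N$ there are a number $\lambda>0$ and a convex domain $D\subset\rn$, with $C^\infty$ boundary of positive curvature, such that $B_{1-\eps}(0)\subset D\subset B_{1+\eps}(0)$ and
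$$
|\lambda\,G_D(x_\xi,0)-f(\xi)|<\eps\qquad\text{for all }\xi\in\mathbb B^m.
$$
\end{thm}

\begin{cor}\label{cor-shapes}
Let $\alpha\in(0,2)$, $m\ge1$ and $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $A\subset\mathbb B^m$ be compact and nonempty. For every sufficiently large $N$ there are a domain $D$ as in Theorem \ref{thm-univ} and a level $\ell>0$ such that
$$
A\subset\{\xi\in\mathbb B^m:\ x_\xi\in U(\ell)\}\subset\{\xi:\ \dist(\xi,A)<\eps\}.
$$
\item[(ii)] Theorem \ref{thm-univ} and part (i) remain true if the Green function is replaced by the potential of the convex ring $D\setminus\overline{B_r(0)}$, for $r$ small enough. This is the continuous function which is $\alpha$-harmonic in the ring, equals $1$ on $\overline{B_r(0)}$ and vanishes outside $D$.
\end{enumerate}
\end{cor}

For instance, for every $\alpha$ a segment can meet a superlevel set in as many components as one wishes, even if the domain is almost a ball centered at the pole. Theorem \ref{thm-univ} recalls the density theorem of Dipierro, Savin and Valdinoci \cite{DSV}. There the exterior data are free and change sign. Here they vanish, the solution is positive, and only the dimension and the convex domain can be chosen.

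We do not determine the least dimension in which nonconvex level sets occur for a given $\alpha$. We also do not remove the logarithmic factor in Theorem \ref{thm-sharp}, and we do not prove an analogue of Theorem \ref{thm-upper} for general convex rings.

\medskip
The proofs start with an inversion at the pole, which turns the ratio of $u$ to the Riesz kernel into the probability that the stable process never hits a certain compact set.

For Theorem \ref{thm-upper} we factor this probability into a mean exit time and a slowly varying term. The idea of such a factorization comes from the boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. What we need is its exact dependence on the dimension. We obtain it from a Harnack inequality with constant $2$ (Lemma \ref{lem-harnack}) and from localizing in flat ellipsoids instead of balls. The exit time is then handled by the concavity theorem of \cite{LSZ}.

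For Theorems \ref{thm-sharp} and \ref{thm-univ} we use that the norm of a Brownian motion of high dimension acts as a clock. A radial variable plays the role of time in a similar way in the counterexample of de Dios Pont \cite{dD} to the hot spots conjecture. We build convex domains for which the inverted obstacle is met by a typical Brownian path during prescribed intervals of time, depending on the starting point. Brownian motion itself would be killed. The stable process jumps over each interval with a probability given by the arcsine law, and these probabilities can be tuned.

\medskip
Section 2 contains notation, the results that we quote, and three lemmas. In Section 3 we prove Theorem \ref{thm-upper}. In Section 4 we construct the domains and prove Theorems \ref{thm-sharp} and \ref{thm-univ} and Corollary \ref{cor-shapes}.

\section{Preliminaries}

The letters $c,C$ without subscripts denote positive constants which depend only on $\alpha$ and may change from line to line. In particular they never depend on $N$ or $D$. We put $k=N-\alpha>0$. The Riesz kernel is $K_\alpha(x)=C_{N,\alpha}|x|^{-k}$, and $\nu(h)=c_{N,\alpha}|h|^{-N-\alpha}$. We write $z=z_1e_1+z^\perp$ with $z^\perp\perp e_1$. For $z\ne0$ we put $z^*=z/|z|^2$, so that
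\begin{equation}\label{inv}
|x-y|=|x|\,|y|\,|x^*-y^*|.
\end{equation}

Let $(X_t,P^x)$ be the isotropic $\alpha$-stable process. For an open bounded set $V$, let $\tau_V$ be its exit time, $\omega_V^x$ the law of $X_{\tau_V}$, and $G_V$ the Green function. We use the following standard facts; see \cite{book}. We have $E^x\tau_V=\int G_V(x,y)\,dy$. The function $G_V$ increases with $V$, and $G_{tV}(tx,ty)=t^{-k}G_V(x,y)$. If $g\ge0$ vanishes near $\overline V$, the Ikeda--Watanabe formula reads
\begin{equation}\label{IW}
E^xg(X_{\tau_V})=\int_VG_V(x,\zeta)\int_{\rn}\nu(\eta-\zeta)g(\eta)\,d\eta\,d\zeta .
\end{equation}
If $0\notin\overline V$, the Kelvin transform gives (see \cite{BZ})
\begin{equation}\label{kelvin}
G_V(\zeta,\eta)=|\zeta|^{-k}|\eta|^{-k}\,G_{V^*}(\zeta^*,\eta^*).
\end{equation}
The only recent result that we use is the following.

\begin{thm}[{\cite[Theorem 1.1]{LSZ}}]\label{thm-LSZ}
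If $N\ge2$, $\alpha\in(0,2)$ and $\Omega\subset\rn$ is a bounded convex domain, then $x\mapsto(E^x\tau_\Omega)^{1/\alpha}$ is concave in $\Omega$.
\end{thm}

Let $D$ and $u$ be as in \eqref{prob}. All boundary points of $D$ are regular, so $u$ is continuous on $\rn\setminus\{0\}$ and
\begin{equation}\label{hunt}
u(x)=K_\alpha(x)-\int_{\rn\setminus D}K_\alpha(x-y)\,\omega_D^0(dy)\qquad\text{for all }x\ne0.
\end{equation}
For $t\ge1$ we have $D\subset tD$, hence $u(x/t)=t^kG_{tD}(x,0)\ge t^ku(x)$. This quantitative form of starshapedness can be written as
\begin{equation}\label{star}
U(t^{-k}\ell)\subset t\,U(\ell),\qquad t\ge1.
\end{equation}

Now we invert. The set $F=\rn\setminus(D\setminus\{0\})^*$ is compact and contains a neighborhood of the origin. Put
$$
w(\zeta)=\frac{u(\zeta^*)}{K_\alpha(\zeta^*)}\quad\text{for }\zeta\ne0,\qquad w(0)=0.
$$
Then $w$ is continuous, $0\le w\le1$, and $w=0$ on $F$. By \eqref{inv} and \eqref{hunt},
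\begin{equation}\label{wpot}
w(\zeta)=1-\int_F|\zeta-\eta|^{-k}\,\mu(d\eta),\qquad\zeta\ne0,
\end{equation}
where the finite measure $\mu$ is the image of $|y|^{-k}\omega_D^0(dy)$ under the inversion.

Let $\cR\subset[0,\infty)$ be the range of an $\alpha/2$-stable subordinator, and let $W$ be an independent standard Brownian motion in $\rn$.

\begin{lemma}\label{lem-escape}
For every $\zeta\in\rn$,
$$
w(\zeta)=P^\zeta\big(X_t\notin F\text{ for all }t\ge0\big)=P\big(\zeta+W_r/\sqrt N\notin F\text{ for all }r\in\cR\big).
$$
\end{lemma}

\begin{proof}
By \eqref{wpot}, the continuous function $1-w$ is $\alpha$-harmonic outside $F$ and tends to $0$ at infinity. It equals $1$ on $F$. Applying the mean value property in $B_R(0)\setminus F$ and letting $R\to\infty$, we see that it is the probability of hitting $F$. The second equality holds because $X$ is a subordinate Brownian motion and $t\cR$ has the same law as $\cR$ for every $t>0$.
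\end{proof}

The Poisson kernel of the Caffarelli--Silvestre extension \cite{CS} is the probability density
$$
\Pi_y(h)=\kappa_\alpha\,c_{N,\alpha}\,\frac{y^\alpha}{(|h|^2+y^2)^{(N+\alpha)/2}},\qquad y>0,\qquad
\kappa_\alpha=\frac{\Gamma(1-\alpha/2)}{2^\alpha\Gamma(1+\alpha/2)}.
$$
Neither $\kappa_\alpha$ nor the one-dimensional marginals of $\Pi_1$ depend on $N$. We have $\Pi_y*|\cdot|^{-k}=(|\cdot|^2+y^2)^{-k/2}$, and therefore
\begin{equation}\label{ext}
w(\zeta,y):=\Pi_y*w(\zeta)=1-\int_F\big(|\zeta-\eta|^2+y^2\big)^{-k/2}\mu(d\eta).
\end{equation}
We put $w(\zeta,0)=w(\zeta)$. Letting $y\to0$ shows that the last expression is valid for $y=0$ as well.

\begin{lemma}\label{lem-harnack}
For all $\zeta,h\in\rn$, $y'\ge0$ and $y>0$,
$$
w(\zeta+h,y')\le2\max\Big\{1,\frac{y'^2+|h|^2}{y^2}\Big\}^{\alpha/2}\,w(\zeta,y).
$$
\end{lemma}

\begin{proof}
Let $\bar y=(y'^2+|h|^2)^{1/2}$. The number $|\zeta-\eta|^2+\bar y^2$ is the mean of the two numbers $|\zeta\pm h-\eta|^2+y'^2$. Since $t\mapsto t^{-k/2}$ is convex and $w\ge0$, formula \eqref{ext} gives
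$$
w(\zeta,\bar y)\ge\tfrac12w(\zeta+h,y')+\tfrac12w(\zeta-h,y')\ge\tfrac12w(\zeta+h,y').
$$
To pass from $\bar y$ to $y$, note that $w(\zeta,y)$ is nondecreasing in $y$ by the second expression in \eqref{ext}, while $y^{-\alpha}w(\zeta,y)$ is nonincreasing by the first.
\end{proof}

Finally, for a compact set $I\subset(0,\infty)$ let
$$
\cA(I)=P\big(\sqrt r\notin I\text{ for all }r\in\cR\big).
$$
By the generalized arcsine law \cite[Chapter III]{Ber},
\begin{equation}\label{arcsine}
\cA([a,b])=\Psi(b/a),\qquad\text{where}\quad
\Psi(\kappa)=\frac{\sin(\pi\alpha/2)}{\pi}\int_{\kappa^2}^\infty\frac{dt}{t\,(t-1)^{\alpha/2}}.
\end{equation}
The function $\Psi$ decreases continuously from $\Psi(1)=1$ to $0$, and $\Psi(\kappa)\le C\kappa^{-\alpha}$.

\begin{lemma}\label{lem-indep}
Fix $n\ge1$ and $\kappa>1$. Let the intervals $[a_j,b_j]$, $j=1,\dots,n$, vary so that $b_j/a_j\to\kappa$ and $a_{j+1}/b_j\to\infty$. Then $\cA\big(\bigcup_j[a_j,b_j]\big)\to\Psi(\kappa)^n$.
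\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=1$ is \eqref{arcsine}. Let $Y$ be the position of the subordinator when it first passes above $b_{n-1}^2$. The law of $Y/b_{n-1}^2$ is fixed, so $Y/a_n^2\to0$ in probability. The path up to this passage time determines whether the first $n-1$ intervals are avoided. By the strong Markov property, on $\{Y<a_n^2\}$ the conditional probability of avoiding the last interval is
$$
\Psi\Big(\sqrt{(b_n^2-Y)/(a_n^2-Y)}\Big),
$$
which tends to $\Psi(\kappa)$ in probability.
\end{proof}

\section{Almost convexity}

To each $x\ne0$ we attach the ellipsoid
$$
O_x=\Big\{x+h:\ N^2\big(h\cdot x/|x|\big)^2+N|h|^2<|x|^2/4\Big\}.
$$
Its width is of order $|x|/N$ in the radial direction and of order $|x|/\sqrt N$ in the others. For $x\in D\setminus\{0\}$ we put
$$
T(x)=E^x\tau_{D\cap O_x},\qquad M(x)=w\big(x^*,|x^*|/\sqrt N\big).
$$
Both quantities are positive. The ratio of the two bounds in the next lemma is the source of the factor $N^{\alpha/2}$.

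\begin{lemma}\label{lem-factor}
For every $x\in D\setminus\{0\}$,
$$
c\,N^{\alpha/2}M(x)T(x)\ \le\ |x|^\alpha\,\frac{u(x)}{K_\alpha(x)}\ \le\ C\,N^{\alpha}M(x)T(x).
$$
\end{lemma}

\begin{proof}
The statement is invariant under rotations and dilations, so let $x=e_1$. The middle term is then $w(e_1)$. Write
$$
\delta=N^{-1/2},\qquad M=w(e_1,\delta),\qquad\|h\|=(N^2h_1^2+N|h|^2)^{1/2},
$$
and $O=O_{e_1}=\{z:\|z-e_1\|<1/2\}$.

\emph{Step 1. The inverted ellipsoid.}
Let $z=e_1+h\in O$. Since $|z|^2=1+2h_1+|h|^2$, we have
\begin{equation}\label{shell}
1-\frac1N\le|z|^2\le1+\frac5{4N}.
\end{equation}
In particular $|z|^2\ge1/2$. Moreover, $|z^*-e_1|=|h|/|z|$ and $(z^*-e_1)_1=-(h_1+|h|^2)/|z|^2$. Hence
$$
\sqrt N\,|z^*-e_1|\le\sqrt2\,\|h\|,\qquad N|(z^*-e_1)_1|\le2(\|h\|+\|h\|^2)\le3\|h\|,
$$
and so $\|z^*-e_1\|\le4\|h\|$. As the inversion is an involution, we get
\begin{equation}\label{Ostar}
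\{\zeta:\ \|\zeta-e_1\|<1/8\}\subset O^*\subset B_{\delta/\sqrt2}(e_1).
\end{equation}
Let $V=(D\cap O)^*=O^*\setminus F$, $\tau=\tau_V$ and $\sigma=E^{e_1}\tau$. By \eqref{kelvin} and a change of variables,
$$
\sigma=\int G_{D\cap O}(e_1,z)\,|z|^{-N-\alpha}\,dz .
$$
Thus \eqref{shell} gives $c\,T(e_1)\le\sigma\le C\,T(e_1)$. By Lemma \ref{lem-escape} and the strong Markov property,
\begin{equation}\label{mvp}
w(e_1)=E^{e_1}w(X_\tau).
\end{equation}

\emph{Step 2. The upper bound.}
We have $w=0$ on $O^*\setminus V$, and $w\le8M$ on $\overline{B_{2\delta}(e_1)}$ by Lemma \ref{lem-harnack}. So \eqref{mvp} gives
\begin{equation}\label{split}
w(e_1)\le8M\,P^{e_1}(X_\tau\notin O^*)+E^{e_1}\big[w(X_\tau);\ |X_\tau-e_1|>2\delta\big].
\end{equation}

For the first term let $b(\zeta)=1-\exp(-\|\zeta-e_1\|^2)$. Then $0\le b\le1$ and $\Delta b\le4N^2$, so that $e^{t\Delta}b-b\le\min\{1,4N^2t\}$. Therefore
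$$
-(-\Delta)^{\alpha/2}b=\frac{\alpha/2}{\Gamma(1-\alpha/2)}\int_0^\infty(e^{t\Delta}b-b)\,\frac{dt}{t^{1+\alpha/2}}\le CN^\alpha .
$$
We have $b(e_1)=0$, and $b\ge1-\exp(-1/64)$ outside $O^*$ by \eqref{Ostar}. Dynkin's formula now gives
$$
P^{e_1}(X_\tau\notin O^*)\le C\,E^{e_1}b(X_\tau)\le CN^\alpha\sigma .
$$

For the second term, note that if $|h|\ge\delta$ then
$$
\big(1+N^{-2}|h|^{-2}\big)^{(N+\alpha)/2}\le(1+1/N)^N\le3,
$$
so $\nu(h)\le CN^\alpha\,\Pi_{1/N}(h)$. By Lemma \ref{lem-harnack}, for $\zeta\in V$ we obtain
$$
\int_{|\eta-e_1|>2\delta}\nu(\eta-\zeta)w(\eta)\,d\eta\le CN^\alpha w(\zeta,1/N)\le CN^\alpha M.
$$
By \eqref{IW}, the second term in \eqref{split} is at most $CN^\alpha M\sigma$. This proves the upper bound.

\emph{Step 3. The lower bound.}
Choose $A\ge2$, depending only on $\alpha$, such that
$$
\int_{\{|h_1|\le2/A\}}\Pi_1(h)\,dh\le\frac18 .
$$
Let $y=A\delta$ and $\zeta\in V$. Lemma \ref{lem-harnack} gives $w(\zeta,y)\ge M/2$, and also $w\le2M$ on $\overline{B_\delta(e_1)}$. By the choice of $A$, the density $\Pi_y(\cdot-\zeta)$ gives this ball mass at most $1/8$. Since $\nu\ge c\,y^{-\alpha}\Pi_y$, it follows that
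$$
\int_{|\eta-e_1|>\delta}\nu(\eta-\zeta)w(\eta)\,d\eta\ge c\,y^{-\alpha}\Big(\frac M2-\frac M4\Big)\ge c\,N^{\alpha/2}M.
$$
By \eqref{mvp} and \eqref{IW} we conclude that $w(e_1)\ge cN^{\alpha/2}M\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
The second inclusion follows from \eqref{star}. For the first one, let $x\in\conv U(\ell)$. Then $x\in D$, and we may suppose that $x\ne0$. After a rotation and a dilation, $x=e_1$. We must show that $\ell\le CN^{\alpha/2}u(e_1)$.

For $z\in D\setminus\{0\}$ we use the notation
$$
a=N(|z|^2-1),\qquad d=N|z-e_1|^2,\qquad\varrho=2+|a-d|+5\sqrt d .
$$
Note that $a-d=2N(z_1-1)$ is an affine function of $z$ which vanishes at $e_1$.

\emph{Step 1. Comparison of $T(z)$ with $T(e_1)$.}
Let $z+h\in O_z$. Then $|h\cdot z/|z||<|z|/(2N)$ and $|h|<|z|/(2\sqrt N)$. The component of $e_1$ orthogonal to $z$ has length $|z^\perp|/|z|\le|z-e_1|/|z|$. Hence $N|h_1|<(|z|+\sqrt d)/2$, and with the norm of the previous proof,
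$$
\|h\|<|z|+\tfrac12\sqrt d\le1+\tfrac32\sqrt d .
$$
Also $\|z-e_1\|\le\frac12|a-d|+\sqrt d$. Adding the two bounds we get $\|z+h-e_1\|<\varrho/2$, that is,
$$
O_z\subset e_1+\varrho\,(O_{e_1}-e_1).
$$
Put $\Omega=D\cap O_{e_1}$. Since $D$ is convex and $\varrho\ge1$, we have $D\subset e_1+\varrho(D-e_1)$. Thus
\begin{equation}\label{incl}
D\cap O_z\subset e_1+\varrho\,(\Omega-e_1).
\end{equation}
By Theorem \ref{thm-LSZ} there is $q\in\rn$ such that
$$
(E^y\tau_\Omega)^{1/\alpha}\le T(e_1)^{1/\alpha}\big(1+q\cdot(y-e_1)\big)\qquad\text{for all }y\in\Omega.
$$
We apply this at $y=e_1+(z-e_1)/\varrho$. By \eqref{incl} and scaling, $T(z)\le\varrho^\alpha E^y\tau_\Omega$. Therefore
\begin{equation}\label{Tz}
0<\big(T(z)/T(e_1)\big)^{1/\alpha}\le\varrho+q\cdot(z-e_1)\qquad\text{for all }z\in D\setminus\{0\}.
\end{equation}

\emph{Step 2. Choice of a half-space.}
Let
$$
H=\{z\in\rn:\ q\cdot(z-e_1)\le20N(z_1-1)\}.
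$$
This is either $\rn$ or a closed half-space with $e_1$ on its boundary. As $e_1\in\conv U(\ell)$, the set $H$ meets $U(\ell)$. It is therefore enough to prove that
\begin{equation}\label{goal}
u\le CN^{\alpha/2}u(e_1)\qquad\text{on }H\cap D.
\end{equation}
Let $z\in H\cap D$, $z\ne0$. Since $5\sqrt d\le d+7$, inequality \eqref{Tz} gives
$$
0<\varrho+10(a-d)\le9+|a|+10a-8d .
$$
With $a_+=\max\{a,0\}$, this implies
\begin{equation}\label{ad}
a>-1,\qquad d\le2+2a_+,\qquad\varrho+10(a-d)\le9+11a_+ .
\end{equation}
In particular $|z|^2>1-1/N\ge1/2$. Since $D$ is a neighborhood of the origin, this also shows that $0\notin H$.

\emph{Step 3. Conclusion.}
We have $|z^*-e_1|=|z-e_1|/|z|$, so Lemma \ref{lem-harnack} gives
$$
M(z)\le2\max\Big\{1,\frac{1+d}{|z|^2}\Big\}^{\alpha/2}M(e_1).
$$
We use the upper bound of Lemma \ref{lem-factor} at $z$ and the lower bound at $e_1$. Together with \eqref{Tz} they give
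$$
\frac{u(z)}{u(e_1)}\le CN^{\alpha/2}R,\qquad
R=|z|^{-N}\max\Big\{1,\frac{1+d}{|z|^2}\Big\}^{\alpha/2}\big(\varrho+10(a-d)\big)^\alpha .
$$
If $|z|\le2$, then $-1<a\le3N$, and $|z|^{-N}=(1+a/N)^{-N/2}\le2\exp(-a_+/8)$. By \eqref{ad},
$$
R\le C\exp(-a_+/8)\,(1+a_+)^{3\alpha/2}\le C.
$$
If $|z|\ge2$, then $1+d\le CN|z|^2$. Also $\varrho+10(a-d)\le CN|z|$, because $a-d=2N(z_1-1)$. Hence
$$
R\le CN^{3\alpha/2}|z|^{\alpha-N}\le CN^{3\alpha/2}\,2^{\alpha-N}\le C.
$$
This proves \eqref{goal} and the theorem.
\end{proof}

\section{Nonconvexity}

In this section $N$ is large and $L=\log N$. Our domains depend on the following data: an integer $n\le N$ and, for $j=1,\dots,n$,
\begin{itemize}
\item a unit vector $\omega_j\perp e_1$ and a number $c_j\in[-1,1]$;
\item an interval $I_j=[a_j,b_j]\subset[L^4N^{-1/2},\,L^{-4}]$.
\end{itemize}
We put
$$
l_j(\xi)=\omega_j\cdot\xi+c_j,\qquad
\widetilde I_j=\big[(1-L^{-1/3})a_j,\ (1+L^{-1/3})b_j\big].
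$$
For $a\in I_j$ define
$$
p_{j,a}(z)=(1-a^2)z_1+2a|z^\perp|+\frac{a^2}{L}\big(c_jz_1+\sqrt N\,\omega_j\cdot z\big),
$$
and let
\begin{equation}\label{domain}
p(z)=\max\Big\{\frac{|z|}{1+1/L},\ \max_{j}\max_{a\in I_j}p_{j,a}(z)\Big\},\qquad D=\{p<1\}.
\end{equation}
The function $p$ is convex, positively homogeneous and positive away from the origin. Thus $D$ is an open bounded convex set containing $0$. The corresponding set $F$ is
\begin{equation}\label{Fp}
F=\{\zeta:\ p(\zeta)\ge|\zeta|^2\}.
\end{equation}
By the Cauchy--Schwarz inequality we also have
\begin{equation}\label{pbound}
p_{j,a}(z)\le\big(1+a^2+2a^2\sqrt N/L\big)\,|z|.
\end{equation}

The next lemma says that the interval $I_j$ has to be jumped over precisely when $l_j$ is positive at the starting point.

\begin{lemma}\label{lem-windows}
There is an absolute constant $N_0$ such that the following holds for $N\ge N_0$ and all data as above. Let $\xi\perp e_1$, $|\xi|\le1$, $\vartheta\in[1-L/N,1]$, and $x=\vartheta(e_1+\xi/\sqrt N)$. Then the Green function of the domain \eqref{domain} satisfies
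$$
\cA\Big(\bigcup_{j:\ l_j(\xi)>-1/L}\widetilde I_j\Big)-\frac1N
\ \le\ \frac{u(x)}{K_\alpha(x)}\ \le\
\cA\Big(\bigcup_{j:\ l_j(\xi)\ge1/L}I_j\Big)+\frac1N .
$$
\end{lemma}

\begin{proof}
In this proof all implied constants are absolute. We have $x^*=\varkappa(e_1+\xi/\sqrt N)$ with $|\varkappa-1|\le2L/N$. Put $Z_r=x^*+W_r/\sqrt N$, and write $\rho=\sqrt r$.

\emph{Step 1. The typical path.}
Let $\mathcal E$ be the event that $|Z_r|>\sqrt N$ for all $r\ge N^2$, and that
\begin{equation}\label{good}
|W_r\cdot e_1|,\quad|W_r\cdot\omega_j|,\quad\big||W_r^\perp|-\sqrt N\rho\big|\ \le\ L\,(\rho+N^{-1/2})
\end{equation}
for all $r\le N^2$ and all $j$. We claim that $P(\mathcal E)\ge1-1/N$ for large $N$.

We have $E|W_1^\perp|=\sqrt N+O(1)$. So for fixed $r$, Gaussian concentration shows that each quantity on the left of \eqref{good} exceeds $L\rho/2$ with probability at most $2\exp(-L^2/10)$. We apply this at all multiples of $N^{-4}$ in $[0,N^2]$. Between two consecutive multiples, a given coordinate of $W$ moves more than $LN^{-2}$ from its initial value with probability at most $4\exp(-L^2/2)$, and $\sqrt N\rho$ changes by at most $N^{-3/2}$. By the union bound, \eqref{good} fails with probability $O(N^7\exp(-L^2/10))$.

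If \eqref{good} holds, then $|Z_{N^2}|\ge N/2$. The conditional probability of a later return to the ball of radius $\sqrt N$ is then at most $(2/\sqrt N)^{N-2}$. The claim follows.

\emph{Step 2. The times at which the typical path lies in $F$.}
Assume that $\mathcal E$ holds. For $r\ge N^2$, inequality \eqref{pbound} gives $p(Z_r)\le\sqrt N|Z_r|<|Z_r|^2$, so $Z_r\notin F$ by \eqref{Fp}.

Let $r\le N^2$ and $Z=Z_r$. If $\rho\le2$ then $Z\cdot e_1\ge1-O(L/\sqrt N)$, and if $\rho\ge2$ then $|Z^\perp|\ge1$. In both cases $|Z|/(1+1/L)<|Z|^2$. Hence $Z\in F$ if and only if $p_{j,a}(Z)\ge|Z|^2$ for some $j$ and some $a\in I_j$.

Fix $j$ and $a\in I_j$, and put $t=\max\{\rho,a\}$ and $\zeta_1=Z\cdot e_1$. We have the identity
$$
|Z|^2-p_{j,a}(Z)=(\zeta_1-1)(\zeta_1+a^2)+(|Z^\perp|-a)^2-\frac{a^2}L\big(c_j\zeta_1+\sqrt N\,\omega_j\cdot Z\big).
$$
Since $N^{-1/2}\le tL^{-4}$, the bounds \eqref{good} give
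$$
\zeta_1-1=O\big(Lt/\sqrt N\big),\qquad
|Z^\perp|=\rho+O(tL^{-3}),\qquad
c_j\zeta_1+\sqrt N\,\omega_j\cdot Z=l_j(\xi)+O(Lt).
$$
Both $Lt/\sqrt N$ and its square are $O(t^2L^{-3})$, and $a^2t\le t^2L^{-4}$. Therefore
\begin{equation}\label{key}
|Z|^2-p_{j,a}(Z)=(\rho-a)^2-\frac{a^2}{L}\,l_j(\xi)+O(t^2L^{-3}).
\end{equation}
For large $N$ this has three consequences.
\begin{enumerate}
\item[(a)] If $l_j(\xi)\ge1/L$ and $\rho\in I_j$, then \eqref{key} is negative for $a=\rho$.
\item[(b)] If $l_j(\xi)\le-1/L$, then \eqref{key} is positive for all $a\in I_j$, because $(\rho-a)^2+a^2L^{-2}\ge t^2L^{-2}/4$.
\item[(c)] If $\rho\notin\widetilde I_j$, then \eqref{key} is positive for all $a\in I_j$, because $|\rho-a|\ge tL^{-1/3}/2$ and $|l_j(\xi)|\le2$.
\end{enumerate}
Thus on $\mathcal E$
$$
\bigcup_{j:\ l_j(\xi)\ge1/L}I_j\ \subset\ \{\sqrt r:\ Z_r\in F\}\ \subset\bigcup_{j:\ l_j(\xi)>-1/L}\widetilde I_j .
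$$
Since $u(x)/K_\alpha(x)=w(x^*)$, the assertion follows from Lemma \ref{lem-escape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The third inequality is Theorem \ref{thm-upper}, and the second follows from \eqref{star}. The asymptotic formula follows from the three inequalities by taking logarithms. It remains to prove the first inequality.

Let $n=\lfloor L/2\rfloor$, let $\omega_1,\dots,\omega_n\perp e_1$ be orthonormal, and let $c_j=-1/(2n)$. Put $Q=\sqrt N/L^8$. Divide $[L^4N^{-1/2},L^{-4}]$ into $n$ consecutive intervals $I_j$ with
$$
b_j/a_j=Q^{1/n}\le\exp\big(L/(2n)\big)\le3 .
$$
Let $D$ be the domain \eqref{domain}, and consider the points $x^{(i)}=e_1+\omega_i/\sqrt N$, $i=1,\dots,n$.

For $j\ne i$ we have $l_j(\omega_i)=-1/(2n)\le-1/L$. Lemma \ref{lem-windows} and \eqref{arcsine} give, for large $N$,
$$
u(x^{(i)})\ge C_{N,\alpha}(1+1/N)^{-k/2}\big(\Psi(4)-1/N\big)\ge\ell:=\tfrac14\Psi(4)\,C_{N,\alpha}.
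$$
Hence the barycenter $\bar x=e_1+\bar\xi/\sqrt N$, where $\bar\xi=\frac1n\sum_i\omega_i$, belongs to $\conv U(\ell)$.

At the barycenter we have $l_j(\bar\xi)=1/(2n)\ge1/L$ for every $j$. So for $\vartheta\in[1-L/N,1]$ the same lemma gives
\begin{equation}\label{small}
u(\vartheta\bar x)\le C_{N,\alpha}\,\vartheta^{-k}\big(\Psi(Q)+1/N\big)\le C\,\vartheta^{-k}Q^{-\alpha}\,\ell .
\end{equation}

Suppose that $\conv U(\ell)\subset\Theta U(\ell)$ for some $\Theta\ge1$. Then $u(\bar x/\Theta)\ge\ell$. If $1/\Theta\ge1-L/N$, then \eqref{small} yields $\Theta^k\ge cQ^\alpha$. Otherwise $\Theta^k\ge\exp(kL/N)\ge N/2\ge Q^\alpha$. In both cases $\Theta^k\ge cN^{\alpha/2}L^{-8\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-univ}]
We identify $\R^m$ with the span of $e_2,\dots,e_{m+1}$, so that $x_\xi=e_1+\xi/\sqrt N$. As $N\to\infty$,
\begin{equation}\label{gauss}
K_\alpha(x_\xi)/C_{N,\alpha}=(1+|\xi|^2/N)^{-k/2}\longrightarrow\exp(-|\xi|^2/2)
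\end{equation}
uniformly on $\mathbb B^m$. Put $\Phi(\xi)=-\log f(\xi)-|\xi|^2/2$, and fix $\eta>0$.

\emph{Step 1. Approximation by a counting function.}
By the Stone--Weierstrass theorem, linear combinations of exponentials of linear functions are dense in $C(\mathbb B^m)$. Hence there are a number $\Phi_0$, unit vectors $\theta_1,\dots,\theta_J\in\R^m$ with $J\ge1$, and continuous strictly increasing functions $g_i$ on $[-1,1]$ with $g_i(-1)=0$, such that
$$
\Big|\Phi(\xi)-\Phi_0-\sum_{i=1}^Jg_i(\theta_i\cdot\xi)\Big|\le\eta\qquad\text{on }\mathbb B^m.
$$
Here a decreasing term is made increasing by reversing the sign of $\theta_i$.

Let $\beta=\eta/J$. For each $i$, and each $t\in[-1,1]$ at which $g_i(t)$ is a positive integer multiple of $\beta$, consider the affine function $\xi\mapsto\theta_i\cdot\xi-t$. List all these functions, with repetitions, as $l_1,\dots,l_n$. They do not depend on $N$. The number $\beta\,\#\{j:l_j(\xi)\ge0\}$ differs from $\sum_ig_i(\theta_i\cdot\xi)$ by at most $J\beta=\eta$.

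For large $N$ and any $\xi$, at most one of the functions attached to a given $i$ has absolute value at most $1/L$ at $\xi$. Therefore the two numbers
$$
n_-(\xi)=\#\{j:\ l_j(\xi)\ge1/L\},\qquad n_+(\xi)=\#\{j:\ l_j(\xi)>-1/L\}
$$
satisfy
\begin{equation}\label{count}
|\Phi(\xi)-\Phi_0-\beta\,n_\pm(\xi)|\le3\eta\qquad\text{on }\mathbb B^m.
\end{equation}

\emph{Step 2. The domain.}
Choose $\kappa>1$ with $\Psi(\kappa)=\exp(-\beta)$, and numbers $\frac12>\gamma_1>\dots>\gamma_n>\frac14$. Let $I_j=[N^{-\gamma_j},\kappa N^{-\gamma_j}]$. For large $N$ these data are admissible, and we let $D$ be the domain \eqref{domain}. Every $a\in I_j$ is at most $N^{-1/4}$, so \eqref{pbound} gives
$$
\frac{|z|}{1+1/L}\le p(z)\le(1+3/L)|z|.
$$
Thus $B_{1-\eps}(0)\subset D\subset B_{1+\eps/2}(0)$ for large $N$.

By Lemma \ref{lem-indep}, for each of the finitely many sets $S\subset\{1,\dots,n\}$, both $\cA(\bigcup_{j\in S}I_j)$ and $\cA(\bigcup_{j\in S}\widetilde I_j)$ tend to $\exp(-\beta\,\#S)$. So Lemma \ref{lem-windows} with $\vartheta=1$ and \eqref{count} give, for large $N$,
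$$
\Big|\log\frac{u(x_\xi)}{K_\alpha(x_\xi)}+\Phi(\xi)-\Phi_0\Big|\le4\eta\qquad\text{on }\mathbb B^m.
$$
Let $\lambda=\exp(-\Phi_0)/C_{N,\alpha}$. By \eqref{gauss}, for large $N$,
$$
|\log(\lambda u(x_\xi))-\log f(\xi)|\le5\eta\qquad\text{on }\mathbb B^m.
$$
If $\eta$ was chosen small enough, this implies $|\lambda u(x_\xi)-f(\xi)|\le\eps/2$.

\emph{Step 3. Smoothing.}
Fix such an $N$. For every $t>1$ there is a convex domain $D'$, with $C^\infty$ boundary of positive curvature, such that $D\subset D'\subset tD$; see \cite{Sch}. Then
$$
u(x)\le G_{D'}(x,0)\le t^{-k}u(x/t).
$$
Since $u$ is continuous away from the origin, $D'$ has all the required properties when $t$ is close enough to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-shapes}]
For (i), apply Theorem \ref{thm-univ} to $f(\xi)=3-\dist(\xi,A)$ with $\eps/2$ in place of $\eps$, and take $\ell=(3-\eps/2)/\lambda$.

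For (ii), the potential of the ring is $v_r=\int G_D(\cdot,y)\,\mu_r(dy)$, where $\mu_r$ is the equilibrium measure of $\overline{B_r(0)}$ relative to $D$. The function $G_D$ is continuous off the diagonal. Hence $v_r/\mu_r(\overline{B_r(0)})\to u$ as $r\to0$, uniformly on the compact set $\{x_\xi:\xi\in\mathbb B^m\}\subset D\setminus\{0\}$. So the conclusion of Theorem \ref{thm-univ} holds for $v_r$, with a different $\lambda$, when $r$ is small. The analogue of (i) follows as above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{book} K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song and Z. Vondra\v cek, \emph{Potential Analysis of Stable Processes and its Extensions}, Lecture Notes in Math. 1980, Springer, 2009.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions, \emph{Probab. Theory Related Fields} 140 (2008), 345--381.

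\bibitem{BZ} K. Bogdan and T. \.Zak, On Kelvin transformation, \emph{J. Theoret. Probab.} 19 (2006), 89--120.

\bibitem{B} C. Borell, Greenian potentials and concavity, \emph{Math. Ann.} 272 (1985), 155--160.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{CL} C. Clark and R. S. Laugesen, Brunn--Minkowski inequalities for Riesz capacity in all dimensions, arXiv:2611.19258.

\bibitem{dD} J. de Dios Pont, Convex sets can have interior hot spots, arXiv:2412.06344.

\bibitem{DFGP} N. De Nitti, X. Fern\'andez-Real, F. Grube and H. Prasad, Superharmonicity of the fractional ground state, arXiv:2608.11686.

\bibitem{DSV} S. Dipierro, O. Savin and E. Valdinoci, All functions are locally $s$-harmonic up to a small error, \emph{J. Eur. Math. Soc.} 19 (2017), 957--966.

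\bibitem{G} R. M. Gabriel, A result concerning convex level surfaces of 3-dimensional harmonic functions, \emph{J. London Math. Soc.} 32 (1957), 286--294.

\bibitem{JKS} S. Jarohs, T. Kulczycki and P. Salani, Starshape of the superlevel sets of solutions to equations involving the fractional Laplacian in starshaped rings, arXiv:1701.02367.

\bibitem{K} T. Kulczycki, On concavity of solutions of the Dirichlet problem for the equation $(-\Delta)^{1/2}\varphi=1$ in convex planar regions, \emph{J. Eur. Math. Soc.} 19 (2017), 1361--1420.

\bibitem{L} J. L. Lewis, Capacitary functions in convex rings, \emph{Arch. Rational Mech. Anal.} 66 (1977), 201--224.

\bibitem{LS} J. Li and S. Shi, Strict concavity of the torsion function for the restricted half-Laplacian in bounded convex domains, arXiv:2608.19586.

\bibitem{LW} X. Liang and W. Wang, Convexity of inverse spectral Green kernels and nondegeneracy of Robin centers in convex domains, arXiv:2609.29288.

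\bibitem{LSZ} Y. Liu, S. Shi and Y. Zhang, Sharp power concavity for fractional torsion and Poisson problems in bounded convex domains, arXiv:2612.16891.

\bibitem{NR} M. Novaga and B. Ruffini, Brunn--Minkowski inequality for the 1-Riesz capacity and level set convexity for the 1/2-Laplacian, \emph{J. Convex Anal.} 22 (2015), 1125--1134.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
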